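\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate,tikz,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{theorem}[conjecture]{Theorem}
\newtheorem{lemma}[conjecture]{Lemma}
\newtheorem{corollary}[conjecture]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[conjecture]{Definition}
\newtheorem{example}[conjecture]{Example}

\newcommand{\bk}{\mathbf{k}}

\begin{document}
\title[Herzog, Hibi and Ohsugi conjecture for trees]{A short proof of the Herzog, Hibi and Ohsugi conjecture for trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple graph and $J(G)$ its vertex cover ideal. Kumar and Kumar proved that all powers of $J(G)$ are componentwise linear when $G$ is a tree. Their main theorem says that a graph $G(\bk_t)$, built from the tree and arbitrary weights on its edges, is vertex decomposable. Here we prove this theorem in a few lines, using only the definition of vertex decomposability. The same step gives their theorem on unicyclic graphs. We also exhibit a chordal graph on twelve vertices for which no power $J(G)^k$ with $k\geq 2$ is componentwise linear, so the conjecture of Herzog, Hibi and Ohsugi fails for general chordal graphs.
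\end{abstract}

\maketitle

\section{Introduction}

Let $S=\mathbb{K}[x_1,\dots,x_n]$ be a polynomial ring over a field $\mathbb{K}$, and let $G$ be a simple graph whose vertices are the variables of $S$. We write $\mathbb{N}=\{0,1,2,\dots\}$. The \emph{vertex cover ideal} of $G$ is
$$J(G)=\bigcap_{\{x_i,x_j\}\in E(G)}\langle x_i,x_j\rangle .$$
Herzog and Hibi \cite{HH99} showed that $J(G)$ is componentwise linear exactly when $G$ is sequentially Cohen-Macaulay, and Francisco and Van Tuyl \cite{FV} showed that chordal graphs have this property. In \cite{HHO}, Herzog, Hibi and Ohsugi predicted that it passes to powers.

\begin{conjecture}\label{conj}
If $G$ is chordal, then $J(G)^k$ is componentwise linear for every $k\geq 1$.
\end{conjecture}

The cases known up to 2021 are surveyed in \cite{HVT}. For trees, the conjecture was proved by Kumar and Kumar \cite{KK}. Seyed Fakhari \cite{Fakhari} had identified the polarization of the symbolic power $J(G)^{(k)}$ with the vertex cover ideal of a graph $G(\bk)$. Kumar and Kumar generalized $G(\bk)$ to a graph $G(\bk_t)$, in which each of the $t$ edges of $G$ has its own weight. Their main theorem \cite[Theorem 3.3]{KK} states that $G(\bk_t)$ is vertex decomposable for every tree $G$ and every $\bk_t\in\mathbb{N}^t$. They deduce that $J(G)^k$ has linear quotients \cite[Corollary 3.4]{KK}.

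Vertex decompositions of such graphs were studied further by Gu, H\`a and Skelton \cite{GHS}, by Selvaraja and Skelton \cite{SS}, and, for simplicial trees, by Bijender, Kumar and Kumar \cite{BKK}. Other authors have worked directly with the ideals. Paths are treated in \cite{Erey,HHM}, and Namiq \cite[Proposition 5.3]{Namiq} recently obtained linear quotients for all powers of cover ideals of simplicial forests by ordering exponent vectors lexicographically. Linear quotients correspond to shellability, which is in general weaker than vertex decomposability.

In this article, we give a short proof of the vertex decomposability theorem, for all weights. The proof in \cite{KK} is an induction on the weights. At each step the deletion and the link of a vertex have to be identified, after relabelling and up to isolated vertices, with graphs built from new forests and new weights. These identifications \cite[Remark 3.1 and Lemma 3.2]{KK} make up most of that proof. We keep the idea from \cite{KK} of shedding the first copy of the neighbour of a leaf, but we never change the tree, the weights or the labels. Instead we consider the induced subgraphs of $G(\bk_t)$ obtained by discarding the first few copies of each vertex. The deletion and the link belong to this family by inspection, so there is nothing to identify.

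The paper is arranged as follows. Section \ref{sec2} recalls the definitions. In Section \ref{sec3}, we prove the main theorem (Theorem \ref{tree}). We then derive the statement about $J(G)^k$ without polarization or Alexander duality (Corollary \ref{powers}); the argument used there is of the same type as Namiq's, and we claim no novelty for it. The section ends with a counterexample to Conjecture \ref{conj} (Example \ref{sun}), which we have not found in the literature. In Section \ref{sec4}, we recover the theorem of \cite{KK} on unicyclic graphs, in the more general form given in \cite{GHS}.

\section{Preliminaries}\label{sec2}

For a vertex $z$ of a graph $H$, we write $N_H(z)$ for the set of its neighbours and put $N_H[z]=N_H(z)\cup\{z\}$. For $K\subset V(H)$, the subgraph induced on $V(H)\setminus K$ is denoted by $H\setminus K$. A \emph{leaf} is a vertex of degree one. A set of vertices is \emph{independent} if it contains no edge, and is a \emph{vertex cover} if it meets every edge.

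\begin{definition}[see \cite{Wood}]\label{vd}
Let $H$ be a graph.
\begin{enumerate}[i)]
\item A vertex $z$ is a \emph{shedding vertex} if every independent set of $H\setminus N_H[z]$ remains independent after adding a suitable vertex of $N_H(z)$.
\item The graph $H$ is \emph{vertex decomposable} if it has no edges, or if it has a shedding vertex $z$ for which both $H\setminus\{z\}$ and $H\setminus N_H[z]$ are vertex decomposable.
\end{enumerate}
\end{definition}

If $y$ is a leaf with neighbour $z$, then $y$ can be added to any independent set of $H\setminus N_H[z]$. Thus \emph{the neighbour of a leaf is a shedding vertex}, as is well known (see \cite{DE,Wood}).

\begin{definition}
Let $I\subset S$ be a monomial ideal.
\begin{enumerate}[i)]
\item We say that $I$ has \emph{linear quotients} if its minimal monomial generators can be listed as $f_1,\dots,f_r$ so that each ideal $\langle f_1,\dots,f_{s-1}\rangle:f_s$ is generated by variables.
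\item We say that $I$ is \emph{componentwise linear} if, for each $d$, the ideal $I_{\langle d\rangle}$ generated by the forms of degree $d$ in $I$ has a linear resolution.
\end{enumerate}
\end{definition}

\begin{lemma}[{\cite[Theorem 8.2.15]{HHbook}}]\label{lq}
A monomial ideal with linear quotients is componentwise linear.
\end{lemma}

For $u\in\mathbb{N}^n$, put $x^u=x_1^{u_1}\cdots x_n^{u_n}$. The $k$th \emph{symbolic power} $J(G)^{(k)}$ is the intersection of the ideals $\langle x_i,x_j\rangle^k$ over the edges of $G$. Hence
\begin{equation}\label{member}
x^u\in J(G)^{(k)}\iff u_i+u_j\geq k\ \text{ for all }\{x_i,x_j\}\in E(G).
\end{equation}
The next lemma is known (see \cite{GRV,HHT}). We include the standard proof.

\begin{lemma}\label{bip}
If $G$ is bipartite, then $J(G)^k=J(G)^{(k)}$ for all $k\geq1$.
\end{lemma}
\begin{proof}
Clearly $J(G)^k\subset J(G)^{(k)}$. Let $V(G)=A\sqcup B$ be a bipartition and $x^u\in J(G)^{(k)}$. For $1\leq s\leq k$, the set $\{x_i\in A:u_i\geq s\}\cup\{x_j\in B:u_j>k-s\}$ is a vertex cover by \eqref{member}. Each $x_i$ lies in at most $u_i$ of these $k$ covers, so $x^u\in J(G)^k$.
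\end{proof}

\section{Powers of vertex cover ideals of forests}\label{sec3}

We first recall the graph introduced in \cite{KK}.

\medskip
\noindent{\bf Construction}: Let $G$ have $t$ edges, and let $\bk_t\in\mathbb{N}^t$ assign the weight $k_{ij}=k_{ji}$ to the edge $\{x_i,x_j\}$. The vertices of $G(\bk_t)$ are the symbols $x_{i,a}$, called \emph{copies} of $x_i$, such that $1\leq a\leq\max\{1,k_{ij}\}$ for some neighbour $x_j$ of $x_i$. Its edges are the pairs
$$\{x_{i,a},x_{j,b}\}\quad\text{with}\quad \{x_i,x_j\}\in E(G)\ \text{ and }\ a+b\leq k_{ij}+1 .$$
When all weights are equal to $k$, this graph is denoted by $G(\bk)$.

\medskip
\noindent{\bf Notation}: Fix $G$ and $\bk_t$. For $c\in\mathbb{N}^n$, let
\begin{itemize}
\item $H_c$ be the subgraph of $G(\bk_t)$ induced on the vertices $x_{i,a}$ with $a>c_i$;
\item $G_c$ be the spanning subgraph of $G$ formed by the edges $\{x_i,x_j\}$ with $c_i+c_j<k_{ij}$.
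\end{itemize}
Thus $H_0=G(\bk_t)$, and $G_c$ can only lose edges as $c$ increases. If $x_{i,a}$ and $x_{j,b}$ are adjacent in $H_c$, then $c_i+c_j\leq a+b-2<k_{ij}$. So \emph{every edge of $H_c$ lies over an edge of $G_c$}.

\begin{lemma}\label{leaf}
Let $x_i$ be a leaf of $G_c$ with neighbour $x_j$. Then $z=x_{j,c_j+1}$ is a shedding vertex of $H_c$. Moreover, $H_c\setminus\{z\}=H_{c'}$ and $H_c\setminus N_{H_c}[z]=H_{c''}$, where $c'$ is obtained from $c$ by adding $1$ to $c_j$, and $c''$ is obtained from $c'$ by replacing $c_l$ with $\max\{c_l,k_{jl}-c_j\}$ for each $x_l\in N_G(x_j)$.
\end{lemma}
\begin{proof}
Put $y=x_{i,\,k_{ij}-c_j}$. Since $c_i+c_j<k_{ij}$, both $y$ and $z$ are vertices of $H_c$. As $x_i$ is a leaf of $G_c$, the neighbours of $y$ in $H_c$ are copies of $x_j$, namely the $x_{j,b}$ with $c_j<b\leq c_j+1$. So $z$ is the only neighbour of $y$, and hence a shedding vertex. The two equalities hold because $z$ is the first copy of $x_j$ in $H_c$, and its neighbours in $G(\bk_t)$ are the $x_{l,a}$ with $x_l\in N_G(x_j)$ and $a\leq k_{jl}-c_j$.
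\end{proof}

\begin{theorem}\label{tree}
If $G_c$ is a forest, then $H_c$ is vertex decomposable. In particular, $G(\bk_t)$ is vertex decomposable for every forest $G$ and every $\bk_t\in\mathbb{N}^t$.
\end{theorem}
\begin{proof}
We use induction on the number of vertices of $H_c$. If $G_c$ has no edges, then neither has $H_c$. Otherwise $G_c$ has a leaf, and Lemma \ref{leaf} applies. Since $G_{c'}$ and $G_{c''}$ are subgraphs of the forest $G_c$, the smaller graphs $H_{c'}$ and $H_{c''}$ are vertex decomposable by induction. Hence so is $H_c$. For the last assertion, take $c=0$.
\end{proof}

Conjecture \ref{conj} for trees follows from Theorem \ref{tree}, Lemma \ref{bip} and the standard facts collected in Lemma \ref{dict} below. We prefer to give a direct proof, which does not need those facts and exhibits the order of the generators (compare \cite[Proposition 5.3]{Namiq}).

\begin{corollary}\label{powers}
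Let $G$ be a forest and $k\geq1$. Then $J(G)^k$ has linear quotients, and is therefore componentwise linear.
\end{corollary}
\begin{proof}
By Lemma \ref{bip}, membership in $J(G)^k$ is decided by \eqref{member}. Choose a root in each component of $G$ and number the vertices by increasing distance from their roots. Then each $x_i$ has at most one neighbour $x_j$ with $j<i$. Write $x^v\prec x^u$ if $v_i<u_i$ at the last index $i$ where $u$ and $v$ differ. This total order refines divisibility, and we list the minimal generators of $J(G)^k$ in increasing order.

Let $x^v\prec x^u$ be minimal generators, and let $i$ be the last index where they differ. Since $x^u/x_i\notin J(G)^k$, some neighbour $x_j$ of $x_i$ satisfies $u_i+u_j=k$. Every such neighbour has
$$v_j\geq k-v_i>k-u_i=u_j,$$
and hence $j<i$. So there is exactly one such neighbour, and therefore $x_jx^u/x_i\in J(G)^k$. This monomial precedes $x^u$, and so does any minimal generator dividing it. Thus $x_j\in L:x^u$, where $L$ is generated by the minimal generators preceding $x^u$. Also $x_j$ divides $x^v/\gcd(x^u,x^v)$, because $v_j>u_j$. As $x^v$ varies, these quotients generate $L:x^u$, so $L:x^u$ is generated by variables. Now apply Lemma \ref{lq}.
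\end{proof}

The following example shows that Corollary \ref{powers} does not extend to chordal graphs. The graph is the $4$-sun with a whisker at each outer vertex. The $4$-sun itself was used by Ahmed and Namiq \cite{AN} for a different problem, on symbolic powers of edge ideals.

\begin{example}\label{sun}
Let $G$ consist of the complete graph on $x_1,\dots,x_4$ and the edges $\{x_i,y_i\}$, $\{x_{i+1},y_i\}$, $\{y_i,z_i\}$ for $1\leq i\leq4$, with indices taken modulo $4$.
\[
\begin{tikzpicture}[scale=1.3]
\draw (0,0)--(0,1)--(1,1)--(1,0)--(0,0)--(1,1) (0,1)--(1,0);
\draw (0,1)--(.5,1.6)--(1,1)--(1.6,.5)--(1,0)--(.5,-.6)--(0,0)--(-.6,.5)--(0,1);
\draw (.5,1.6)--(.5,2.1) (1.6,.5)--(2.1,.5) (.5,-.6)--(.5,-1.1) (-.6,.5)--(-1.1,.5);
\begin{scriptsize}
\fill (0,1) circle (1.5pt) node[above left] {$x_1$};
\fill (1,1) circle (1.5pt) node[above right] {$x_2$};
\fill (1,0) circle (1.5pt) node[below right] {$x_3$};
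\fill (0,0) circle (1.5pt) node[below left] {$x_4$};
\fill (.5,1.6) circle (1.5pt) node[right] {$y_1$};
\fill (1.6,.5) circle (1.5pt) node[below right] {$y_2$};
\fill (.5,-.6) circle (1.5pt) node[left] {$y_3$};
\fill (-.6,.5) circle (1.5pt) node[above left] {$y_4$};
\fill (.5,2.1) circle (1.5pt) node[right] {$z_1$};
\fill (2.1,.5) circle (1.5pt) node[right] {$z_2$};
\fill (.5,-1.1) circle (1.5pt) node[left] {$z_3$};
\fill (-1.1,.5) circle (1.5pt) node[left] {$z_4$};
\end{scriptsize}
\end{tikzpicture}
\]
Removing first the $z_i$, then the $y_i$, then the $x_i$ is a perfect elimination order, so $G$ is chordal. We claim that $J(G)^k$ is not componentwise linear for any $k\geq2$, over any field.

Put $m=\prod_{i=1}^4x_i^ky_iz_i^{k-1}$, which has degree $8k$, and let $f\in J(G)^k$ be a monomial dividing $m$. Every vertex cover contains $y_i$ or $z_i$, so $m/f=x_1^{b_1}\cdots x_4^{b_4}$ for some $b\in\mathbb{N}^4$. Every vertex cover also contains two vertices of the triangle $\{x_i,x_{i+1},y_i\}$, so $(k-b_i)+(k-b_{i+1})+1\geq2k$. Thus $b_i+b_{i+1}\leq1$ for all $i$, which means that $m/f$ divides $x_1x_3$ or $x_2x_4$. On the other hand,
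$$\frac{m}{x_1x_3}=(x_2x_3x_4\,y_1y_4\,z_2z_3)\,(x_1x_2x_4\,y_2y_3\,z_1z_4)\,(x_1x_2x_3x_4\,z_1z_2z_3z_4)^{k-2},$$
and each bracket is a vertex cover. So $m/(x_1x_3)\in J(G)^k$, and by symmetry $m/(x_2x_4)\in J(G)^k$.

Hence these two monomials are the only minimal generators of $I=(J(G)^k)_{\langle 8k-2\rangle}$ that divide $m$. Their least common multiple is $m$. Therefore the generators of $I$ have a nonzero syzygy in multidegree $m$, and none in any multidegree properly dividing $m$. So $I$ is generated in degree $8k-2$ and has a minimal first syzygy of degree $8k$. It has no linear resolution, which proves the claim.
\end{example}

\section{Powers of vertex cover ideals of graphs with whiskers}\label{sec4}

Lemma \ref{leaf} holds for an arbitrary graph $G$, so it can also be used to break cycles. In this section all weights are equal to a fixed integer $k\geq1$. We use the following known results.

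\begin{lemma}\label{dict}
\hfill
\begin{enumerate}[\rm i)]
\item A vertex decomposable graph is shellable \cite[Theorem 11.3]{BW}, and the vertex cover ideal of a shellable graph has linear quotients \cite[Proposition 8.2.5]{HHbook}.
\item The ideal $J(G(\bk))$ is the polarization of $J(G)^{(k)}$, and it has linear quotients if and only if $J(G)^{(k)}$ does \cite[Lemmas 3.4 and 3.5]{Fakhari}.
\end{enumerate}
\end{lemma}

\begin{lemma}[Mohammadi, Kiani and Yassemi, \cite{MKY}]\label{uni}
If a vertex decomposable unicyclic graph has a cycle of length other than $3$ and $5$, then some vertex of the cycle is adjacent to a leaf.
\end{lemma}

The next theorem is due to Gu, H\`a and Skelton \cite{GHS}, and extends \cite[Theorem 4.3]{KK}.

\begin{theorem}\label{whisker}
Let $B\subset V(G)$ be such that $G\setminus B$ is a forest and each $x_j\in B$ is adjacent to a leaf $x_{w(j)}\notin B$. Then $G(\bk)$ is vertex decomposable.
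\end{theorem}
\begin{proof}
Call $c\in\mathbb{N}^n$ \emph{good} if, for each $x_j\in B$, either $c_{w(j)}=0$ or $x_j$ is isolated in $G_c$. Since $0$ is good, it is enough to show that $H_c$ is vertex decomposable for every good $c$. We use induction on the number of vertices of $H_c$.

If all vertices of $B$ are isolated in $G_c$, then $G_c$ is a forest and Theorem \ref{tree} applies. Otherwise, let $x_j\in B$ be non-isolated in $G_c$. Then $c_j<k$ and $c_{w(j)}=0$, so $x_{w(j)}$ is a leaf of $G_c$ with neighbour $x_j$. By Lemma \ref{leaf}, it remains to check that $c'$ and $c''$ are good. Isolated vertices of $G_c$ stay isolated in $G_{c'}$ and $G_{c''}$. The vector $c'$ agrees with $c$ at all the chosen leaves, and $c''$ agrees with $c$ at all of them except $x_{w(j)}$. Finally, $x_j$ is isolated in $G_{c''}$, because $c''_j+c''_l>k$ for each $x_l\in N_G(x_j)$.
\end{proof}

\begin{corollary}
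Let $G$ be a vertex decomposable unicyclic graph whose cycle has length other than $3$ and $5$. Then, for every $k\geq1$, the graph $G(\bk)$ is vertex decomposable and $J(G)^{(k)}$ is componentwise linear.
\end{corollary}
\begin{proof}
By Lemma \ref{uni}, some vertex $x_j$ of the cycle is adjacent to a leaf. Apply Theorem \ref{whisker} with $B=\{x_j\}$, and then Lemmas \ref{dict} and \ref{lq}.
\end{proof}

\end{document}
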